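\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}\newcommand{\N}{{\mathbb N}}
\newcommand{\gtp}{{\mathfrak p}}\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtP}{{\mathfrak P}}\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gta}{{\mathfrak a}}\newcommand{\gtb}{{\mathfrak b}}
\newcommand{\gtc}{{\mathfrak c}}\newcommand{\gte}{{\mathfrak e}}
\newcommand{\gtf}{{\mathfrak f}}
\newcommand{\Ss}{{\mathcal S}}\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Rr}{{\mathcal R}}\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Dd}{{\EuScript D}}\newcommand{\Zz}{{\EuScript Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Speca}{\operatorname{Spec}^*}
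\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Branching loci of spectral maps]{Branching loci of the spectral maps\\ of arbitrary semialgebraic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baro, Fernando and Gamboa computed the branching locus of the spectral maps of a semialgebraic branched covering. We compute it for every semialgebraic map. For rings of bounded functions we also obtain the ramification set and the ramification index. We then determine which maps have a finite quasi-covering or a branched covering as spectral map, and this corrects the converse implications of their theorem. The results extend to all o-minimal structures over real closed fields, where the answer depends on polynomial boundedness. Those on branching loci and coverings have versions for continuous maps between arbitrary subsets of Euclidean spaces.
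\end{abstract}

\maketitle

\section{Introduction}

A semialgebraic set $M\subset\R^m$ can be studied through its ring $\Ss(M)$ of semialgebraic functions or through the subring $\Ss^*(M)$ of bounded ones. Here semialgebraic functions and maps are understood to be continuous. These rings provide three quasi-compact spaces in which $M$ is dense: their Zariski spectra $\Spec(M)$ and $\Speca(M)$, and the maximal spectrum $\beta(M)$ of $\Ss^*(M)$. The maximal spectrum of $\Ss(M)$ is canonically homeomorphic to $\beta(M)$ \cite[Thm.10.1]{t}, so it needs no separate treatment. We write $\Sp$ for any of $\Spec$, $\Speca$, $\beta$. A semialgebraic map $\pi:M\to N$ extends to a continuous \emph{spectral map} $\Sp(\pi):\Sp(M)\to\Sp(N)$, given by contraction of ideals along $\varphi_\pi:g\mapsto g\circ\pi$.

Let $\phi:X\to Y$ be any continuous map. Its \emph{branching locus} $\Bb_\phi$ is the closed set of points at which $\phi$ is not a local homeomorphism, and its \emph{ramification set} is $\Rr_\phi:=\phi(\Bb_\phi)$. Its \emph{ramification index} is the upper semicontinuous function
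$$
b_\phi(x):=\min_{U}\,\sup_{y\in Y}\#(\phi^{-1}(y)\cap U)\in\N\cup\{\infty\},
$$
where $U$ runs over the neighborhoods of $x$. Following \cite{bfg}, we call $\phi$ a \emph{finite quasi-covering} if it is open, closed, surjective, has finite fibers and is separated (distinct points of a fiber have disjoint neighborhoods). \emph{Branched coverings} form a smaller class, recalled in \S\ref{sbr}.

Baro, Fernando and Gamboa proved in \cite[Thm.1.1 and Rem.5.1]{bfg} that if $\pi$ is a semialgebraic branched covering, then so is $\Sp(\pi)$ as a topological map, and
\begin{equation}\label{naive}
\begin{gathered}
\Bb_{\Sp(\pi)}=\cl_{\Sp(M)}(\Bb_\pi),\qquad\Rr_{\Sp(\pi)}=\cl_{\Sp(N)}(\Rr_\pi),\\
\{b_{\Sp(\pi)}\geq e\}=\cl_{\Sp(M)}(\{b_\pi\geq e\})\quad\text{for each integer }e\geq2.
\end{gathered}
\end{equation}
Their proof uses symmetric functions of the fibers counted with multiplicities, and these need not be continuous even for a finite quasi-covering. Related work concerns other special classes of maps. Open and closed maps are studied in \cite{s,fg1}, and locally injective ones in \cite{bfg2}. For the inclusion of a dense subset $M\subset N$, Fernando \cite{f} showed that $\Speca(\pi)$ is a homeomorphism over the complement of $\cl_{\Speca(N)}(N\setminus M)$. He also showed that no smaller closed set works when $N$ has local dimension at least two along $N\setminus M$. For rings of continuous functions, Mulero \cite{mu} characterized finite quasi-coverings between manifolds by integrality and flatness.

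Our main result assumes nothing about $\pi$. The formulas \eqref{naive} then require correction terms, which are given by the following ideals:
\begin{align*}
\gta_\pi&:=\{f\in\Ss^*(M):\ \pi\text{ is proper on }\{|f|\geq\veps\}\text{ for each }\veps>0\},\\
\gtb_\pi&:=\{f\in\Ss^*(M):\ \pi\text{ is proper on }\cl_M(\{f\neq0\})\},\\
\gtc_M&:=\{f\in\Ss^*(M):\ \{|f|\geq\veps\}\text{ is compact for each }\veps>0\}.
\end{align*}
We denote by $\Zz(\gta)$ the set of points of the spectrum under consideration that contain $\gta$. The \emph{non-properness set} $\Jj_\pi$ (cf.\ \cite{j}) consists of the points of $N$ that have no neighborhood over which $\pi$ is proper.

It is known that $\Ss^*(M)$ does not detect the endpoints of $M$ (see the introduction of \cite{f}), and this must be taken into account. A \emph{loose end} of $M$ is the germ at $0$ of an injective semialgebraic arc $\gamma:(0,1]\to M$ that has no limit in $M$ and such that $\gamma((0,1))$ is open in $M$. Up to parametrization there are finitely many. We add an endpoint to each loose end along which $\pi$ has a limit in $N$. This produces a map $\pi^\bullet:M^\bullet\to N$ with $\Ss^*(M^\bullet)=\Ss^*(M)$, see \S\ref{sends}. We have $\pi^\bullet=\pi$ if $\pi$ is proper or if $M$ has no point of local dimension one.

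\begin{thm}[Branching locus of a spectral map]\label{main}
Let $\pi:M\to N$ be any semialgebraic map.
\begin{itemize}
\item[(i)] $\Bb_{\Spec(\pi)}=\cl_{\Spec(M)}(\Bb_\pi)\cup\Zz(\gtb_\pi+\gtc_M)$.
\item[(ii)] Let $\Sp$ be $\Speca$ or $\beta$. Replace $\pi$ by $\pi^\bullet$, which does not change $\Sp(\pi)$. Then, for each integer $e\geq2$,
\begin{align*}
\Bb_{\Sp(\pi)}&=\cl_{\Sp(M)}(\Bb_\pi)\cup\Zz(\gta_\pi),\\
\Rr_{\Sp(\pi)}&=\cl_{\Sp(N)}(\Rr_\pi\cup\Jj_\pi),\\
\{b_{\Sp(\pi)}\geq e\}&=\cl_{\Sp(M)}(\{b_\pi\geq e\})\cup\Zz(\gta_\pi).
\end{align*}
\end{itemize}
\end{thm}

\begin{cor}\label{proper}
The equalities \eqref{naive} hold for the three spectral maps of every proper semialgebraic map. If $\pi=\pi^\bullet$ and $\Sp$ is $\Speca$ or $\beta$, the first of them holds if and only if $\pi$ is proper on $\cl_M(M\setminus\Bb_\pi)$.
\end{cor}

Thus \eqref{naive} requires neither openness, nor surjectivity, nor finite fibers. Theorem 1.1 of \cite{bfg} also states that $\pi$ is a branched covering whenever $\Sp(\pi)$ is one. For $\Speca$ and $\beta$ this fails for the map $(-1,1]\to[0,1]$, $x\mapsto x^2$ (Example \ref{ex1}). The next result shows that loose ends are the only obstruction, and it covers all finite quasi-coverings.

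\begin{thm}[Spectral maps that are coverings]\label{cov}
Let $\pi:M\to N$ be a semialgebraic map. Let `covering' mean either `finite quasi-covering' throughout or `branched covering' throughout. Then:
\begin{itemize}
\item[(i)] $\pi$ is a covering $\iff$ $\Spec(\pi)$ is a covering.
\item[(ii)] $\pi^\bullet$ is a covering $\iff$ $\Speca(\pi)$ is a covering $\iff$ $\beta(\pi)$ is a covering.
\end{itemize}
If $\pi$ is a covering, then $\pi^\bullet=\pi$ and \eqref{naive} holds.
\end{thm}

The main tool is a decomposition of $M$ into finitely many closed sheets, on each of which $\pi$ is a closed embedding. It encodes the local behavior of $\pi$ in finite combinatorial data that pass to the spectra. An arbitrary map is reduced to this situation by localization. The method is not tied to semialgebraic sets.

\begin{thm}[Other classes of maps]\label{gen}
{\rm(i)} Theorems \ref{main} and \ref{cov} and Corollary \ref{proper} hold for continuous definable maps in every o-minimal expansion of a real closed field, with one change: if the structure is not polynomially bounded, $\gtb_\pi+\gtc_M$ is replaced by $\gtb_\pi$.

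{\rm(ii)} Let $\pi:M\to N$ be a continuous map between arbitrary subsets of Euclidean spaces, and form the spectra with the rings of all continuous, respectively bounded continuous, functions. Theorem \ref{cov} holds with $\pi^\bullet:=\pi$, provided that coverings are required to have fibers of bounded cardinality. Moreover, for every $\pi$,
$$
\Bb_{\Sp(\pi)}=\cl_{\Sp(M)}(\Bb_\pi)\cup\Zz(\gtf_\pi)\cup
\begin{cases}\Zz(\gtb_\pi)&\text{if }\Sp=\Spec,\\ \Zz(\gta_\pi)&\text{otherwise.}\end{cases}
$$
Here $\gtf_\pi$ is the ideal of bounded functions $f$ such that the fibers of $\pi|_{\{f\neq0\}}$ have bounded cardinality.
\end{thm}

We write all proofs in the generality of Theorem \ref{gen}, so it is established together with the other statements. Appendix \ref{A} contains examples that show the sharpness of the results.

\smallskip
\noindent{\bf The bounded and the unbounded case.}
Failure of properness acts differently on the two rings. For $\Ss^*$ it creates infinite fibers, except at loose ends. For $\Ss$ the spectral map may be injective and still fail to be open, and this is decided by inequalities of {\L}ojasiewicz type. For non-proper maps we determine the branching locus of $\Spec(\pi)$, but not its ramification index.

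\section{Branched coverings and sheet decompositions}

\subsection{Branched coverings}\label{sbr}
Let $\phi:X\to Y$ be a finite quasi-covering and let $\phi^{-1}(y)=\{x_1,\dots,x_r\}$. We use the following elementary facts from \cite[Lem.2.4 and 2.8]{bfg}. For each small open neighborhood $V$ of $y$, the set $\phi^{-1}(V)$ is a disjoint union of open \emph{characteristic neighborhoods} $U_i\ni x_i$, and each $\phi|_{U_i}:U_i\to V$ is a finite quasi-covering. The cardinality of the fibers of a finite quasi-covering is lower semicontinuous, and it is locally constant exactly off the ramification set.

Write $n_U(z):=\#(\phi^{-1}(z)\cap U)$. The map $\phi$ is a \emph{branched covering} if $X\setminus\phi^{-1}(\Rr_\phi)$ is dense in $X$ and for each $y$ one can choose $V,U_1,\dots,U_r$ so that each $n_{U_i}$ is constant on $V\setminus\Rr_{\phi|_{U_i}}$. Such a $V$ is called \emph{special}.

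\begin{lem}[Degree criterion]\label{degree}
A finite quasi-covering $\phi$ with fibers of bounded cardinality is a branched covering if and only if $d_\phi(y):=\sum_{x\in\phi^{-1}(y)}b_\phi(x)$ is locally constant.
\end{lem}
\begin{proof}
A bounded lower semicontinuous function with values in $\N$ is locally constant on a dense open set. Hence $G:=Y\setminus\Rr_\phi$ is dense in $Y$, and $\phi^{-1}(G)$ is dense in $X$ because $\phi$ is open. We have $d_\phi=n_X$ on $G$ and $V\cap G\subset V\setminus\Rr_{\phi|_{U_i}}$. As $\phi$ is closed, the sets $U_i\cap\phi^{-1}(V')$, where $V'$ is a neighborhood of $y$, form a basis of neighborhoods of $x_i$. So $b_\phi(x_i)$ is the maximum of $n_{U_i}$ on any small $V'$.

Suppose that $\phi$ is a branched covering. Let $V$ be special, with $n_{U_i}=e_i$ on $V\cap G$. Density and semicontinuity give $n_{U_i}\leq e_i$ on $V$. Thus $b_\phi(x_i)=e_i$, which is the ramification index of \cite{bfg}, and $n_X=d_\phi(y)$ on $V\cap G$. A special neighborhood of any $z\in V$ meets $V\cap G$, so $d_\phi(z)=d_\phi(y)$.

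Conversely, choose $V$ so small that $d_\phi$ is constant and $n_{U_i}\leq b_\phi(x_i)$ on $V$. On $V\cap G$ we have $\sum_in_{U_i}=\sum_ib_\phi(x_i)$, so $n_{U_i}=b_\phi(x_i)$ there. By density this holds wherever $n_{U_i}$ is locally constant, so $V$ is special.
\end{proof}

\subsection{Sheet decompositions}
A \emph{sheet decomposition} of a continuous map $\phi:X\to Y$ is a finite closed cover $\{X_i\}_{i\in I}$ of $X$ such that $\phi$ maps each $X_i$ homeomorphically onto a closed subset of $Y$. In this case $\phi$ is closed and its fibers have at most $\#(I)$ points. Put
$$
Y_{ij}:=\phi(X_i\cap X_j),\qquad\tau(y):=\{(i,j):\ y\in Y_{ij}\},\qquad C(x):=\{i:\ x\in X_i\}.
$$
The \emph{type} $\tau(y)$ is an equivalence relation on a subset of $I$, and $x\mapsto C(x)$ is a bijection from $\phi^{-1}(y)$ onto its set of classes. Let $\Sigma(y)$ be the set of types that occur in every neighborhood of $y$. Let $n(\tau,C)$ be the number of classes of $\tau$ contained in $C$.

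\begin{lem}[Local structure]\label{local}
Let $x\in X$ and $y:=\phi(x)$.
\begin{itemize}
\item[(i)] The sets $U_V(x):=\phi^{-1}(V)\cap\bigcup_{i\in C(x)}X_i$, where $V$ is a small open neighborhood of $y$, form a basis of open neighborhoods of $x$. The map $\phi$ is separated.
\item[(ii)] $b_\phi(x)=\max\{n(\tau,C(x)):\ \tau\in\Sigma(y)\}$.
\item[(iii)] $\phi$ maps each neighborhood of $x$ onto a neighborhood of $y$ if and only if $n(\tau,C(x))\geq1$ for all $\tau\in\Sigma(y)$.
\item[(iv)] $x\notin\Bb_\phi$ if and only if $n(\tau,C(x))=1$ for all $\tau\in\Sigma(y)$.
\end{itemize}
\end{lem}
\begin{proof}
For small $V$ the types that occur in $V$ are exactly those of $\Sigma(y)$. They are contained in $\tau(y)$ because the $Y_{ij}$ are closed. Hence the sets $U_V(x')$, for $x'\in\phi^{-1}(y)$, form a finite partition of $\phi^{-1}(V)$. They are closed in $\phi^{-1}(V)$, so they are open. If $W$ is an open neighborhood of $x$, the closed set $\bigcup_{i\in C(x)}\phi(X_i\setminus W)$ does not contain $y$, and $U_V(x)\subset W$ as soon as $V$ misses it. This proves (i).

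For $z\in V$ we have $\#(\phi^{-1}(z)\cap U_V(x))=n(\tau(z),C(x))$. This gives (ii) and (iii). It also gives (iv), because $U_V(x)\to V$ is a closed map.
\end{proof}

\subsection{Definable maps}
From now on we work in one of two settings.
\begin{itemize}
\item[(O)] $R$ is a real closed field, and `definable' refers to a fixed o-minimal expansion of $R$, with parameters. `Compact' means closed and bounded.
\item[(T)] $R=\R$, and all subsets of all spaces $\R^n$ are called definable.
\end{itemize}
Definable maps are continuous by convention. The rings $\Ss(M)$ and $\Ss^*(M)$ consist of the definable, respectively bounded definable, functions $M\to R$. Using $x\mapsto x/\sqrt{1+\|x\|^2}$, we assume that the definable sets $M\subset R^m$ and $N\subset R^n$ are bounded. We fix a definable map $\pi:M\to N$. In (O) we use freely monotonicity, cell decomposition, curve selection, triangulation and the definable Tietze theorem \cite[Ch.3, 6 and 8]{d}. The \emph{polynomially bounded case} is the case of (O) in which every definable function of one variable is eventually bounded by some $t^k$ with $k\in\N$.

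A \emph{path} in $M$ is, in (O), a definable map $(0,1]\to M$, with limits taken at $0$. In (T) it is a sequence. A \emph{subpath} is a restriction to some $(0,\veps]$, or a subsequence. Each point of the closure of a definable set is the limit of a path in that set, and a bounded definable map converges along some subpath of any path. In particular, if a non-negative bounded definable function has infimum $0$, then it tends to $0$ along some path (consider the closure of its graph).

A path $\gamma$ in $M$ is \emph{escaping} if it converges to a point of $R^m\setminus M$. Its image is then closed in $M$. It is \emph{$\pi$-escaping} if in addition $\pi\circ\gamma$ converges in $N$. The map $\pi$ is \emph{proper} on a closed definable set $A\subset M$ if $A$ contains no $\pi$-escaping path. This is the usual notion in both settings. The set $\Jj_\pi$ is the closure in $N$ of the set of limits of $\pi\circ\gamma$, where $\gamma$ is $\pi$-escaping.

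Write $D(f):=\{f\neq0\}$. For $f\in\Ss^*(M)$ we have:
\begin{itemize}
\item $f\in\gta_\pi$ if and only if $f\to0$ along each $\pi$-escaping path.
\item $f\in\gtc_M$ if and only if $f\to0$ along each escaping path.
\item $f\in\gtb_\pi$ if and only if $D(f)$ contains no $\pi$-escaping path.
\end{itemize}
For the last item, note that the graphs of $\pi$ over $D(f)$ and over $\cl_M(D(f))$ have the same closure. Thus these three sets are ideals, $\gta_\pi$ is radical and $\gtb_\pi+\gtc_M\subset\gta_\pi$. We use the ideal $\gtf_\pi$ of Theorem \ref{gen} in both settings.

\begin{prop}[Existence of sheets]\label{sheets}
The map $\pi$ has a sheet decomposition by definable sets in each of the following cases:
\begin{itemize}
\item[(i)] The setting is {\rm(O)} and $\pi$ is proper with finite fibers.
\item[(ii)] $\pi$ is a finite quasi-covering with fibers of bounded cardinality. In this case $\pi$ is also proper.
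\end{itemize}
\end{prop}
\begin{proof}
The image of a continuous section of $\pi$ over a closed subset of $N$ is closed in $M$. So it is enough to cover $M$ by the images of finitely many definable sections over closed sets.

(i) The argument is standard, cf.\ \cite[Ch.8]{d}. By cell decomposition and triangulation we may assume that $N$ is a finite union of open simplices $\sigma$ and that each $\pi^{-1}(\sigma)$ is covered by finitely many definable sections $s:\sigma\to M$. Let $y\in\cl_N(\sigma)$, and take disjoint small open balls centered at the points of $\pi^{-1}(y)$. By properness their union contains $\pi^{-1}(V)$ for some ball $V$ centered at $y$. As $V\cap\sigma$ is convex, $s(V\cap\sigma)$ lies in only one of them. The balls are arbitrarily small, so $s$ has a limit at $y$ that belongs to $\pi^{-1}(y)$. Thus $s$ extends to a definable section over $\cl_N(\sigma)$.

(ii) Suppose that $\gamma$ is $\pi$-escaping and $\pi\circ\gamma\to y$. Some subpath avoids the finite set $\pi^{-1}(y)$. Its image $\Gamma$ is closed in $M$ whereas $\pi(\Gamma)$ is not closed in $N$, a contradiction. So $\pi$ is proper, and by (i) it remains to treat (T). Let $d$ bound the cardinality of the fibers.

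Given permutations $\sigma$ of $\{1,\dots,d\}$ and $\rho$ of $\{1,\dots,d-1\}$, consider the closed cone
$$
\{t\in\R^d:\ 0\leq g_{\rho(1)}\leq\dots\leq g_{\rho(d-1)}\},\qquad\text{where }g_i:=t_{\sigma(i+1)}-t_{\sigma(i)}.
$$
These cones cover $\R^d$. A point of a given cone is determined by the set $\{t_1,\dots,t_d\}$. Indeed, if this set has $r$ elements, the gaps that vanish are exactly $g_{\rho(1)},\dots,g_{\rho(d-r)}$, and this tells us where the sequence $t_{\sigma(1)}\leq\dots\leq t_{\sigma(d)}$ jumps. Choosing one cone for each of the $m$ coordinates, we cover $(\R^m)^d$ by finitely many closed sets $K$ in each of which a tuple is determined by its underlying set. Define
$$
T_K:=\{(y,x_1,\dots,x_d)\in N\times K:\ \pi^{-1}(y)=\{x_1,\dots,x_d\}\}.
$$
This set is closed in $N\times\cl_{\R^m}(M)^d$. In fact, at a limit point $(y,x_1,\dots,x_d)$ the properness of $\pi$ gives $x_i\in\pi^{-1}(y)$, and the openness of $\pi$ shows that every point of $\pi^{-1}(y)$ is some $x_i$. Consequently the projection $T_K\to N$ is closed and injective, so $x_1,\dots,x_d$ are continuous sections of $\pi$ over its closed image. Each fiber can be listed as a $d$-tuple, so these sections cover $M$.
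\end{proof}

\section{Sheet decompositions and spectral maps}

\subsection{Preliminaries on rings of definable functions}
Once $\Sp$ is fixed we abbreviate $\wh\pi:=\Sp(\pi)$ and $\wh A:=\cl_{\Sp(M)}(A)$ for $A\subset M$. Thus $\wh M=\Sp(M)$ and $\wh A=\Zz(I(A))$, where $I(A)$ is the ideal of functions that vanish on $A$. A point $x\in M$ is identified with its maximal ideal $\gtm_x$. We write
$$
\Dd(f):=\wh M\setminus\Zz(f),\qquad u_+:=\max\{u,0\},\qquad f_\veps:=(\veps-|f|)_+ .
$$
The ring $\Ss(M)$ is the localization of $\Ss^*(M)$ at the strictly positive functions. We therefore regard $\Spec(M)$ as the subspace of $\Speca(M)$ formed by the primes that contain no strictly positive function.

The following facts are standard, see \cite{fg2} and \cite{gj}. We include proofs valid in both settings.

\begin{lem}\label{basic}
{\rm(i)} If $|u|\leq|v|$ and $v$ lies in a radical ideal of $\Ss(M)$ or $\Ss^*(M)$, so does $u$.

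{\rm(ii)} For each radical ideal $\gta$ of $\Ss^*(M)$ we have $\Speca(\pi)(\Zz(\gta))=\Zz(\varphi_\pi^{-1}(\gta))$. Hence $\Speca(\pi)$ is closed and restricts to a map $\beta(\pi):\beta(M)\to\beta(N)$, for which the same equality holds.

{\rm(iii)} If $A,B\subset M$ are closed and definable, the inclusion identifies $\Sp(A)$ with $\wh A$, and $\wh{A\cap B}=\wh A\cap\wh B$.
\end{lem}
\begin{proof}
(i) The function $u^2/v$, extended by zero, is continuous and bounded in absolute value by $|u|$.

(ii) Let $\gtq\supset\varphi_\pi^{-1}(\gta)$ be prime and suppose that $h\circ\pi\in\gta+\varphi_\pi(\gtq)\Ss^*(M)$. Then $|h\circ\pi|\leq|a|+g\circ\pi$ for some $a\in\gta$ and $0\leq g\in\gtq$. By (i), $(|h|-g)_+\in\varphi_\pi^{-1}(\gta)\subset\gtq$, and hence $h\in\gtq$. Therefore some prime contains $\gta+\varphi_\pi(\gtq)\Ss^*(M)$ and misses $\varphi_\pi(\Ss^*(N)\setminus\gtq)$. It lies over $\gtq$. If $\gtq$ is maximal, any maximal ideal containing this prime also lies over $\gtq$.

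(iii) By Tietze's theorem restriction to $A$ is surjective, which gives the first claim. If $u\in I(A\cap B)$, the function equal to $0$ on $A$ and to $u$ on $B$ extends to some $v$ on $M$. Then $u=v+(u-v)\in I(A)+I(B)$.
\end{proof}

\begin{lem}[Localization]\label{loc}
Let $\iota:M\to M'$ be definable, let $t\in\Ss^*(M')$ and put $f:=t\circ\iota$. Suppose that $\iota$ maps $D(f)$ homeomorphically onto $D(t)$. If $\Sp$ is $\Speca$ or $\beta$, then $\wh\iota$ maps $\Dd(f)$ homeomorphically onto $\Dd(t)$.
\end{lem}
\begin{proof}
The localization $\Ss^*(M)_f$ is the ring of those $h\in\Ss(D(f))$ such that $f^kh$ is bounded for some $k$, because in that case $f^{k+1}h$ extends by zero. Hence $\Ss^*(M')_t\cong\Ss^*(M)_f$, which settles the case of $\Speca$.

As $f_\veps=t_\veps\circ\iota$, for $\beta$ it is enough to check: \emph{a prime $\gtp\in\Dd(f)\subset\Speca(M)$ is maximal if and only if it is closed in $\Dd(f)$ and contains $f_\veps$ for some $\veps>0$}. The condition is sufficient because $|f|+f_\veps$ is a unit. If $\gtp$ is maximal, write $1=af+u$ with $u\in\gtp$. For small $\veps$ we have $|u|\geq1/2$ on $\{|f|\leq\veps\}$, so $f_\veps\leq2\veps|u|$ and $f_\veps\in\gtp$.
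\end{proof}

\begin{lem}[Comparison of spectra]\label{base}
Suppose that $f\in\gtb_\pi$, or that we are in the polynomially bounded case and $f\in\gtc_M$. Let $\gtp\in\Speca(M)$ with $f\notin\gtp$. Then $\gtp\in\Spec(M)$ if and only if $\Speca(\pi)(\gtp)\in\Spec(N)$. In particular, if $\pi$ is proper, then $\Speca(\pi)^{-1}(\Spec(N))=\Spec(M)$.
\end{lem}
\begin{proof}
The direct implication is clear. For the converse, suppose that $\gtp$ contains a strictly positive function $w$. If $f\in\gtb_\pi$, consider the Lipschitz function
$$
v(y):=\inf\{w(x)+\|\pi(x)-y\|:\ x\in D(f)\}
$$
on $N$. It is strictly positive, since a zero of $v$ would produce a $\pi$-escaping path in $D(f)$. From $|f|(v\circ\pi)\leq|f|w$ we get $v\circ\pi\in\gtp$, so the image of $\gtp$ is not in $\Spec(N)$.

If $f\in\gtc_M$, then $\min\{w(x):|f(x)|\geq t\}$ is positive for small $t>0$. By polynomial boundedness it is at least $t^k$ on some interval $(0,t_0]$. Thus $w\geq\min\{|f|^k,t_0^k\}$, so $|f|^k$ is bounded by a constant multiple of $w$. This contradicts $f\notin\gtp$.
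\end{proof}

\subsection{Loose ends}\label{sends}
In (T) we put $\pi^\bullet:=\pi$. In (O), triangulate $\cl_{R^m}(M)$ compatibly with $M$. A loose end then corresponds to an edge $(v,v')\subset M$ that is open in $M$, together with a vertex $v\notin M$. So there are finitely many. To add an endpoint, choose $p\in(v,v')$ close to $v$, identify $M$ with $M\setminus(v,p]$ by shrinking the edge, and adjoin $p$. Bounded definable functions have a limit at $p$, so $\Ss^*(M)$ does not change. We do this for each loose end along which $\pi$ converges in $N$ and extend $\pi$ by continuity. The resulting map $\pi^\bullet$ satisfies $(\pi^\bullet)^\bullet=\pi^\bullet$.

\begin{lem}\label{infinite}
Suppose that $\pi=\pi^\bullet$ and let $f\in\Ss^*(M)\setminus\gta_\pi$. Then some fiber of $\beta(\pi)$ has infinitely many points in $\Dd(f)$.
\end{lem}
\begin{proof}
There is a $\pi$-escaping path $\gamma$ along which $|f|\geq\veps$ for some $\veps>0$. Let $a\notin M$ and $y\in N$ be the limits of $\gamma$ and $\pi\circ\gamma$. The function
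$$
h(x):=\|x-a\|+\|\pi(x)-y\|+f_\veps(x)
$$
is strictly positive and tends to $0$ along $\gamma$. A maximal ideal that contains $h$ lies in $\Dd(f)$. It also lies over $y$, because $\gtm_y$ is the only maximal ideal of $\Ss^*(N)$ that contains $z\mapsto\|z-y\|$.

It is enough to find infinitely many paths with pairwise disjoint images $\Gamma_i$ along which $h\to0$. Indeed, the $\Gamma_i$ are then closed in $M$, so the sets $\beta(\Gamma_i)\subset\beta(M)$ are pairwise disjoint. Each of them meets $\Zz(h)$, since $h|_{\Gamma_i}$ is not a unit of $\Ss^*(\Gamma_i)$.

In (T) we split an injective subsequence of $\gamma$ into infinitely many. In (O), if some open set $\{h<\delta\}$ had dimension at most one, a subpath of $\gamma$ would be a loose end, against $\pi=\pi^\bullet$. So all these sets have dimension at least two. Hence $h$ has infimum $0$ on the complement of the images of any finite number of paths, and we choose the paths inductively.
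\end{proof}

\subsection{Transfer to the spectra}
The next result applies to the three spectra.

\begin{prop}[Transfer]\label{transfer}
Suppose that $\pi$ has a sheet decomposition $\{M_i\}$ by definable sets. Then:
\begin{itemize}
\item[(i)] $\{\wh M_i\}$ is a sheet decomposition of $\wh\pi$.
\item[(ii)] The equalities \eqref{naive} hold.
\item[(iii)] $\pi$ is a finite quasi-covering, respectively a branched covering, if and only if $\wh\pi$ is.
\end{itemize}
\end{prop}
\begin{proof}
Lemma \ref{basic}(iii) gives (i). It also gives $\wh\pi(\wh M_i\cap\wh M_j)=\wh N_{ij}$, where $N_{ij}:=\pi(M_i\cap M_j)$. In particular, at points of $M$ and $N$ the data $C$ and $\tau$ are the same for $\pi$ and for $\wh\pi$.

We observe first: \emph{given finitely many closed definable sets $D_k\subset N$, each neighborhood of a point $\gtq\in\wh N$ contains a point $y\in N$ such that $y\in D_k\iff\gtq\in\wh D_k$ for all $k$}. Let $D$ be the intersection of those $D_k$ with $\gtq\in\wh D_k$ (it is $N$ if there are none). By Lemma \ref{basic}(iii), $\gtq\in\wh D$. So $D$ meets what is left of the given neighborhood after removing the other sets $\wh D_k$.

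Apply this to the sets $N_{ij}$. It shows that the set of points of $\wh N$ of type $\tau$ has closure $\wh D_\tau$, where $D_\tau:=\cl_N(\{y\in N:\tau(y)=\tau\})$. Hence
$$
\Sigma(\gtq)=\{\tau:\ \gtq\in\wh D_\tau\}.
$$
In particular, $\Sigma(y)$ is the same for $\pi$ and for $\wh\pi$ if $y\in N$. Applying the observation again, now to the $N_{ij}$ and the $D_\tau$ together, we obtain:
\begin{itemize}
\item[(a)] Each neighborhood of $\gtq\in\wh N$ contains some $y\in N$ with $\tau(y)=\tau(\gtq)$ and $\Sigma(y)=\Sigma(\gtq)$.
\item[(b)] Each neighborhood of $\gtp\in\wh M$ contains some $x\in M$ with $C(x)=C(\gtp)$ and $\Sigma(\pi(x))=\Sigma(\wh\pi(\gtp))$.
\end{itemize}
For (b), take a neighborhood $U_V(\gtp)$ as in Lemma \ref{local}(i), choose $y\in V$ by (a), and let $x\in\pi^{-1}(y)$ be the point with class $C(\gtp)$.

By Lemma \ref{local}, the closed sets $\Bb_{\wh\pi}$ and $\{b_{\wh\pi}\geq e\}$ meet $M$ in $\Bb_\pi$ and $\{b_\pi\geq e\}$. By (b) these intersections are dense in them. As $\wh\pi$ is closed and continuous, $\Rr_{\wh\pi}=\wh{\Rr_\pi}$. This proves (ii).

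Both maps are closed and separated, with fibers of bounded cardinality. Surjectivity means that no type is empty, and openness is described by Lemma \ref{local}(iii). By (a) and (b), each of these two properties holds for $\pi$ if and only if it holds for $\wh\pi$.

Finally, the value of $d_\pi$ or $d_{\wh\pi}$ at a point is determined by $\tau$ and $\Sigma$ at that point, so $d_{\wh\pi}|_N=d_\pi$. If $d_\pi$ is locally constant, its level sets form a finite partition of $N$ into closed definable sets. Their closures form a partition of $\wh N$ into open sets, and by (a) $d_{\wh\pi}$ is constant on each of them. Now (iii) follows from Lemma \ref{degree}.
\end{proof}

\section{Proof of Theorem \ref{cov}}

\begin{proof}[Proof of Theorem {\rm\ref{cov}}]
A definable covering has fibers of bounded cardinality, by cell decomposition in (O) and by convention in (T). Suppose that $\pi$ is a covering. By Proposition \ref{sheets}(ii) it is proper, so $\pi^\bullet=\pi$, and it has a sheet decomposition. By Proposition \ref{transfer} its three spectral maps are coverings and \eqref{naive} holds. Applied to $\pi$ and to $\pi^\bullet$, this proves the direct implications.

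Suppose conversely that $\wh\pi$ is a covering. Then $\pi$ has finite fibers. If $\Sp$ is $\Speca$ or $\beta$, we replace $\pi$ by $\pi^\bullet$. Lemma \ref{infinite} with $f=1$ then shows that $\pi$ is proper. So by Lemma \ref{base}, in all three cases each $\gtp\in\wh M$ that lies over a point $y\in N$ belongs to $\Spec(M)$.

We claim that $\gtp\subset\gtm_x$ for some $x\in\pi^{-1}(y)$. Otherwise $\gtp$ contains a sum of squares $u$ with no zero in the finite set $\pi^{-1}(y)$. It then contains the strictly positive function $u+\|\pi-y\|$, which is impossible. Thus $\gtp$ lies in every neighborhood of some $x\in\pi^{-1}(y)$, and $\gtp=\gtm_x$ because $\wh\pi$ is separated.

We have shown that $\wh\pi^{-1}(N)=M$. Openness, closedness and surjectivity pass to the restriction to a full preimage, so $\pi$ is a finite quasi-covering, with fibers of bounded cardinality. By Propositions \ref{sheets}(ii) and \ref{transfer}(iii), it is a branched covering if $\wh\pi$ is one.
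\end{proof}

\section{Proof of Theorem \ref{main}}

In (O), if $b_\pi$ is finite on $D(f)$, the fibers of $\pi|_{D(f)}$ are discrete. They are therefore finite and of bounded cardinality, that is, $f\in\gtf_\pi$. In particular $\Zz(\gtf_\pi)\subset\wh{\Bb_\pi}$ in (O). So we may include the term $\Zz(\gtf_\pi)$ in both settings.

\subsection{The bounded case}
In this subsection $\Sp$ is $\Speca$ or $\beta$. The following reduction does not require $\pi=\pi^\bullet$.

\begin{lem}\label{reduction}
We have $\Bb_{\wh\pi}\subset\wh{\Bb_\pi}\cup\Zz(\gta_\pi)\cup\Zz(\gtf_\pi)$. In {\rm(O)} we also have
$$
\{b_{\wh\pi}\geq e\}\subset\cl_{\wh M}(\{b_\pi\geq e\})\cup\Zz(\gta_\pi).
$$
\end{lem}
\begin{proof}
Let $E$ be $\Bb_\pi$ or $\{b_\pi\geq e\}$, respectively, and let $\gtp$ lie outside the right-hand side. Taking a product, we find $f\in\gta_\pi\cap\gtf_\pi$ with $f|_E=0$ and $f\notin\gtp$. Define
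$$
\iota:M\to N\times R\times R^m,\ x\mapsto(\pi(x),f(x),f(x)x),\qquad M':=\iota(M)\cup(N\times\{(0,0)\}).
$$
Let $\pi':M'\to N$ and $t:M'\to R$ be the first two projections. Then $\pi=\pi'\circ\iota$ and $f=t\circ\iota$. The map $\iota:D(f)\to D(t)$ is a homeomorphism with inverse $(y,t,v)\mapsto v/t$. The map $\pi'$ is surjective and its fibers have bounded cardinality.

We check: \emph{$\pi'$ is proper}. A $\pi'$-escaping path has a subpath of the form $\iota\circ\gamma$, where $\gamma$ is a path in $D(f)$ that converges in $R^m$. If $f\to0$ along $\gamma$, the limit of $\iota\circ\gamma$ lies in $N\times\{(0,0)\}$. Otherwise $\gamma$ converges in $M$, because $f\in\gta_\pi$. In both cases $\iota\circ\gamma$ converges in $M'$, a contradiction.

In (T) we have $E=\Bb_\pi$, so $\pi'$ is open at the points of $D(t)$. It is also open at the remaining points, since they lie on a continuous section. So in this setting $\pi'$ is a finite quasi-covering.

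By Propositions \ref{sheets} and \ref{transfer}, $\pi'$ satisfies \eqref{naive} in both settings. The set $\Bb_{\pi'}$, respectively $\{b_{\pi'}\geq e\}$, misses $D(t)$, so its closure misses $\Dd(t)$. By Lemma \ref{loc}, $\wh\iota$ identifies $\wh\pi|_{\Dd(f)}$ with $\Sp(\pi')|_{\Dd(t)}$. Hence $\gtp\notin\Bb_{\wh\pi}$, respectively $b_{\wh\pi}(\gtp)<e$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
Assume $\pi=\pi^\bullet$. We prove the inclusions opposite to those of Lemma \ref{reduction}. If $\gtp\in\Zz(\gta_\pi)$, Lemma \ref{infinite} applies to each $f\notin\gtp$. So $b_{\wh\pi}(\gtp)=\infty$, and in particular $\gtp\in\Bb_{\wh\pi}$. As $b_{\wh\pi}\geq b_\pi$ on $M$ and $b_{\wh\pi}$ is upper semicontinuous, the formula for the ramification index follows.

If $\wh\pi$ is injective on $\Dd(f)$, then $f\in\gtf_\pi$. Thus $\Zz(\gtf_\pi)\subset\Bb_{\wh\pi}$.

Next let $x\in M\setminus\Bb_{\wh\pi}$. As $x\notin\Zz(\gta_\pi)$, there is $f\in\gta_\pi$ with $f(x)=1$ such that $\wh\pi|_{\Dd(f)}$ is an open embedding. On $A:=\{|f|\geq1/2\}$ the map $\pi$ is proper and injective, so it is a homeomorphism onto a closed subset of $N$. The set $\wh A$ is a neighborhood of $x$ in $\wh M$, so $\wh{\pi(A)}\supset\wh\pi(\wh A)$ is a neighborhood of $\pi(x)$ in $\wh N$. Hence $\pi(A)$ is a neighborhood of $\pi(x)$ in $N$, and $x\notin\Bb_\pi$. As $\Bb_{\wh\pi}$ is closed, we conclude in both settings that
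$$
\Bb_{\wh\pi}=\wh{\Bb_\pi}\cup\Zz(\gta_\pi)\cup\Zz(\gtf_\pi).
$$

Finally, $g\circ\pi\in\gta_\pi$ if and only if $g$ vanishes on $\Jj_\pi$. By Lemma \ref{basic}(ii), $\wh\pi(\Zz(\gta_\pi))=\wh{\Jj_\pi}$ and $\wh\pi(\wh{\Bb_\pi})=\wh{\Rr_\pi}$. This gives the formula for the ramification set in (O).
\end{proof}

\subsection{The unbounded case}
Now $\Sp=\Spec$. The next lemma extracts an inequality from the openness of $\wh\pi$.

\begin{lem}\label{ineq}
Let $\gtp\in\Spec(M)\setminus\Bb_{\wh\pi}$. There is a non-negative $F\in\Ss^*(M)\setminus\gtp$ such that:
\begin{itemize}
\item[(i)] $\pi$ maps $D(F)$ homeomorphically onto an open subset of $N$.
\item[(ii)] $F\to0$ along each $\pi$-escaping path in $D(F)$.
\item[(iii)] For each strictly positive $w\in\Ss^*(M)$ there are $k\geq1$ and $c\in\Ss(N)$ such that $F^k\leq|c\circ\pi|\,w$ on $M$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $f\notin\gtp$ such that $\wh\pi|_{\Dd(f)}$ is an open embedding. Its image is open and quasi-compact. Since $\Dd(g_1)\cup\Dd(g_2)=\Dd(g_1^2+g_2^2)$, the image equals $\Dd(g)$ for some $g\in\Ss(N)$. We may assume $0\leq f\leq1$ and $0\leq g\leq1$. The set $V:=\pi(D(f))$ is dense in $D(g)$. Let $s:V\to D(f)$ be the inverse of $\pi|_{D(f)}$, which is continuous.

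\emph{Step 1. For each $u\in\Ss^*(M)$, the function $u\circ s$ has a limit at each $y\in D(g)$.} Otherwise it has two limits $l<l'$ along paths in $V$ that converge to $y$. Choose $l<r<r'<l'$. The open sets $\Dd((u-r)_+)$ and $\Dd((r'-u)_+)$ cover $\Spec(M)$, so one of them contains the point of $\Dd(f)$ that lies over $y$. As $\wh\pi|_{\Dd(f)}$ is an open embedding, either $u\circ s>r$ near $y$ or $u\circ s<r'$ near $y$. This is a contradiction.

Thus $u\circ s$ extends to some $\bar u\in\Ss^*(D(g))$. Let $G_u\in\Ss^*(N)$ be the extension of $g\bar u$ by zero. We have $f\cdot(G_u\circ\pi)=f\cdot(g\circ\pi)\cdot u$ on $M$. Therefore
\begin{equation}\label{descent}
u\in\gtP\iff G_u\in\wh\pi(\gtP)\qquad\text{for each }\gtP\in\Dd(f).
\end{equation}

\emph{Step 2. $V=D(g)$.} Let $y\in D(g)$ and let $\gtP\in\Dd(f)$ lie over $y$. By Step 1, $s$ has a limit $a\in R^m$ at $y$. The function $u(x):=\|x-a\|$ satisfies $\bar u(y)=0$, so $u\in\gtP$ by \eqref{descent}. As $\gtP$ contains no strictly positive function, $a\in M$. By continuity $\pi(a)=y$ and $f(a)=\bar f(y)$, which is non-zero by \eqref{descent}. So $y\in V$.

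\emph{Step 3.} Put $F:=f\cdot(g\circ\pi)$. Then $F\notin\gtp$, $D(F)=D(f)$ and $F\leq g\circ\pi$. Step 2 gives (i). If $\gamma$ is a $\pi$-escaping path in $D(F)$ and $\pi\circ\gamma\to y$, then $g(y)=0$, since otherwise $\gamma$ would converge to $s(y)$. This gives (ii).

If $w$ is strictly positive, \eqref{descent} shows that $\Dd(g)\subset\Dd(G_w)$. So $g^{k+1}=cG_w$ for some $k\geq1$ and $c\in\Ss(N)$. Hence $(g\circ\pi)^k=(c\circ\pi)w$ on $D(F)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
Put $\gte:=\gtb_\pi+\gtc_M$ in the polynomially bounded case and $\gte:=\gtb_\pi$ in all other cases. We must show that
$$
\Bb_{\Spec(\pi)}=\wh{\Bb_\pi}\cup\Zz(\gte)\cup\Zz(\gtf_\pi).
$$

Let $\gtp\in\Spec(M)$ lie outside the right-hand side. As $\gte\subset\gta_\pi$, Lemma \ref{reduction} shows that $\Speca(\pi)$ is an open embedding on an open neighborhood ${\mathcal U}$ of $\gtp$ in $\Speca(M)$. We may assume ${\mathcal U}\subset\Dd(f)$ for some $f$ as in Lemma \ref{base}. By that lemma, ${\mathcal U}\cap\Spec(M)$ is mapped homeomorphically onto the open set $\Speca(\pi)({\mathcal U})\cap\Spec(N)$. So $\gtp\notin\Bb_{\Spec(\pi)}$.

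Conversely, let $\gtp\notin\Bb_{\Spec(\pi)}$ and take $F$ as in Lemma \ref{ineq}. By part (i) of that lemma $F\in I(\Bb_\pi)\cap\gtf_\pi$, so $\gtp\notin\wh{\Bb_\pi}\cup\Zz(\gtf_\pi)$. It remains to prove that $\gte\not\subset\gtp$.

\emph{Suppose first that we are not in the polynomially bounded case.} There is a strictly positive definable function $\psi$ on some interval $(0,t_0]$ such that $\psi(t)/t^k\to0$ as $t\to0$, for every $k$. In (T) take $e^{-1/t}$. In (O) take $1/|\theta(1/t)|$, where $\theta$ is a definable function that is not polynomially bounded.

We claim that $F\in\gtb_\pi$. Otherwise $D(F)$ contains a $\pi$-escaping path $\gamma$. As $F\to0$ along $\gamma$, we may assume that $F\leq t_0$ on its image $\Gamma$, which is closed in $M$. Extend $1/(\psi\circ F)$ from $\Gamma$ to some $u\in\Ss(M)$ and put $w:=1/\max\{1,u\}$. Lemma \ref{ineq}(iii) gives $F^k\leq|c\circ\pi|\,(\psi\circ F)$ on $\Gamma$. This is impossible, because $c\circ\pi$ converges along $\gamma$.

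\emph{Suppose now that we are in the polynomially bounded case.} The ideals involved are invariant under definable homeomorphisms. So we may replace $M$ by the graph of $(\pi,F)$ and assume that $\pi$ and $F$ extend continuously to $X:=\cl_{R^m}(M)$, with values in $R^n$ and $R$. Define
$$
B:=\{x\in X\setminus M:\ F(x)>0\}.
$$
If $B=\varnothing$, then $F\in\gtc_M$ and we are done. Otherwise let $\delta:=\dist(\cdot,B)$ and $F':=(F-\delta)_+$. The product $F\delta$ vanishes on $X\setminus M$, so it belongs to $\gtc_M$. As $F^2\leq FF'+F\delta$, we have $FF'+F\delta\notin\gtp$. So it is enough to show that $F'\in\gtb_\pi$.

Suppose that $D(F')$ contains a $\pi$-escaping path. Its limit $a$ satisfies $a\in X\setminus M$ and $\pi(a)\in N$. Along this path $\delta<F$ and $F\to0$, so $a$ lies in the closure of $B$. Choose a path in $B$ that converges to $a$, and let $\Gamma\subset X\setminus M$ be the compact set formed by its image and $a$. The function $w:=\dist(\cdot,\Gamma)$ is strictly positive on $M$. Let $k$ and $c$ be given by Lemma \ref{ineq}(iii).

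As $c$ is bounded near $\pi(a)$, there are a constant $L$ and an open neighborhood $W$ of $a$ in $X$ such that $F^k\leq Lw$ on $W\cap M$. By density this inequality holds on $W$. But $W$ contains points of $\Gamma\cap B$, at which $w=0$ and $F>0$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{proper}}]
If $\pi$ is proper, then $\pi=\pi^\bullet$, $1\in\gtb_\pi\subset\gta_\pi$ and $\Jj_\pi=\varnothing$. Theorem \ref{main} gives \eqref{naive} for $\Speca$ and $\beta$, and its first equality for $\Spec$. By Lemmas \ref{basic}(ii) and \ref{base} the map $\Spec(\pi)$ is closed, which gives the second equality. The third follows from the inequalities $b_\pi\leq b_{\Spec(\pi)}$ on $M$ and $b_{\Spec(\pi)}\leq b_{\Speca(\pi)}$ on $\Spec(M)$.

Now let $\pi=\pi^\bullet$ and let $\Sp$ be $\Speca$ or $\beta$. If $\pi$ is proper on $\cl_M(M\setminus\Bb_\pi)$, then $I(\Bb_\pi)\subset\gta_\pi$, so $\Zz(\gta_\pi)\subset\wh{\Bb_\pi}$. If it is not, there is a $\pi$-escaping path whose image $\Gamma$ misses the closed definable set $\Bb_\pi$. Take a maximal ideal that contains all the bounded functions that tend to $0$ along this path. It lies in $\Zz(\gta_\pi)\cap\wh\Gamma$, hence in $\Bb_{\wh\pi}\setminus\wh{\Bb_\pi}$ by Lemma \ref{basic}(iii).
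\end{proof}

This also completes the proof of Theorem \ref{gen}.

\appendix
\section{Examples}\label{A}

\begin{example}[Loose ends]\label{ex1}
The semialgebraic map $\pi:(-1,1]\to[0,1]$, $x\mapsto x^2$, is open and surjective. It is not closed, since $\pi((-1,0])=[0,1)$. Its extension $\pi^\bullet:[-1,1]\to[0,1]$ is a branched covering. So $\Speca(\pi)$ and $\beta(\pi)$ are branched coverings, whereas $\pi$ and $\Spec(\pi)$ are not.
\end{example}

\begin{example}[The correction term for $\Spec$]
Let $N:=\{z>0\}\cup\{y=z=0\}\subset\R^3$ and let $\pi$ be the inclusion of the open subset $M:=N\setminus\{0\}$, so that $\Bb_\pi=\varnothing$. Let $\gtp$ be the prime ideal of semialgebraic functions that vanish at $(t,0,0)$ for all small $t>0$. A bounded function $f\notin\gtp$ is non-zero at $(t,0,0)$ for all small $t>0$. These points form a $\pi$-escaping path, so $f\notin\gtb_\pi$. They have no compact neighborhoods in $M$, so $f\notin\gtc_M$. Hence $\gtp\in\Bb_{\Spec(\pi)}$.
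\end{example}

\begin{example}[Dependence on the structure]
Let $\pi$ be the inclusion of $M:=(0,1]$ in $[0,1]$, in setting (O). The coordinate function belongs to $\gtc_M$ and is a unit of $\Ss(M)$, whereas all the elements of $\gtb_\pi$ vanish near $0$. Thus $\Spec(\pi)$ is a local homeomorphism if and only if the structure is polynomially bounded.
\end{example}

\begin{example}[Infinite dimension]
Theorem \ref{gen}(ii) does not extend to all separable metric spaces. Following van Douwen \cite{vd}, consider the unbranched double covering $\pi:\bigsqcup_n{\mathbb S}^n\to\bigsqcup_n\R{\mathbb P}^n$. If $\Bb_{\Sp(\pi)}$ were empty, quasi-compactness would provide a finite open cover of $\bigsqcup_n{\mathbb S}^n$ by sets that contain no antipodal pair. For large $n$ this contradicts the Lusternik--Schnirelmann theorem.
\end{example}

\begin{thebibliography}{BFG2}

\bibitem[BFG1]{bfg} E. Baro, J.F. Fernando, J.M. Gamboa: Spectral maps associated to semialgebraic branched coverings. \emph{Rev. Mat. Complut.} {\bf35} (2022). Statements and numbering are quoted from arXiv:2001.09104.

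\bibitem[BFG2]{bfg2} E. Baro, J.F. Fernando, J.M. Gamboa: Locally injective semialgebraic maps. arXiv:2504.11538.

\bibitem[Do]{vd} E.K. van Douwen: $\beta X$ and fixed-point free maps. \emph{Topology Appl.} {\bf51} (1993), 191--195.

\bibitem[Dr]{d} L. van den Dries: \emph{Tame topology and o-minimal structures}. London Math. Soc. Lecture Note Ser. {\bf248}, Cambridge University Press, 1998.

\bibitem[F]{f} J.F. Fernando: On the size of the fibers of spectral maps induced by semialgebraic embeddings. arXiv:1403.8059.

\bibitem[FG1]{fg1} J.F. Fernando, J.M. Gamboa: On open and closed morphisms between semialgebraic sets. \emph{Proc. Amer. Math. Soc.} {\bf140} (2012), no. 4.

\bibitem[FG2]{fg2} J.F. Fernando, J.M. Gamboa: On the spectra of rings of semialgebraic functions. \emph{Collect. Math.} {\bf63} (2012).

\bibitem[GJ]{gj} L. Gillman, M. Jerison: \emph{Rings of continuous functions}. Van Nostrand, 1960.

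\bibitem[J]{j} Z. Jelonek: Geometry of real polynomial mappings. \emph{Math. Z.} {\bf239} (2002).

\bibitem[M]{mu} M.A. Mulero: Algebraic characterization of finite (branched) coverings. \emph{Fund. Math.} {\bf158} (1998), 165--180.

\bibitem[S]{s} N. Schwartz: Open morphisms of real closed spaces. \emph{Rocky Mountain J. Math.} {\bf19} (1989).

\bibitem[T]{t} M. Tressl: Super real closed rings. \emph{Fund. Math.} {\bf194} (2007).

\end{thebibliography}

\end{document}
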